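\documentclass[reqno]{amsart}
\usepackage{amssymb,amsfonts,esint}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cM{\mathcal{M}}
\def\cX{\mathcal{X}}
\newcommand{\sh}[1]{#1^{\#}_{\operatorname{dy}}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Fefferman-Stein theorem with $A_p$ weights]{A short proof of the Fefferman-Stein theorem with $A_p$ weights and mixed norms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the generalized Fefferman-Stein theorems of Dong and Kim in spaces of homogeneous type of finite or infinite measure. The main observation is that a fixed share of the weight of the level set $\{|f|>t\}$ lies where $|f|$ exceeds $t$ by at most a multiple of the sharp function. No good-$\lambda$ inequality, sparse family, reverse H\"older inequality, or maximal function theorem with $A_p$ weights is used.
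\end{abstract}

\maketitle

\section{Introduction}

This note has two aims. The main one is to give a short and self-contained proof of the generalized Fefferman-Stein theorem of Dong and Kim \cite{DK}, which asserts that
\begin{equation}
\label{eq1.1}
\|f\|_{L_{p,q}(w\,d\mu)}\le N\|\sh f\|_{L_{p,q}(w\,d\mu)},\quad p,q\in(1,\infty).
\end{equation}
Here $\sh f$ is the dyadic sharp function of $f\in L_{p,q}(w\,d\mu)$ on a space of homogeneous type $(\cX,\mu)$, the norm may be mixed or unmixed, and $w$ belongs to any Muckenhoupt class. When $\mu(\cX)<\infty$, either $f$ has small support or, in the unmixed case, a remainder term is added. See Theorem \ref{thmA} and Corollary \ref{corA}.

The other aim is to recover, with one more lemma, the variant of \eqref{eq1.1} in which the mean oscillation on a cube $Q$ is taken of a majorant $f^Q$ of $|f|$. See Theorem \ref{thmB} and Corollary \ref{corB}. These four statements contain Theorems 2.3 and 2.4 and Corollaries 2.7 and 2.8 of \cite{DK}. We do not revisit the applications to elliptic and parabolic equations given there.

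Write $d\omega=w\,d\mu$. Our proof of \eqref{eq1.1} rests on the inequality
\begin{equation}
\label{eq1.2}
\omega\{|f|>t\}\le N\,\omega\{t<|f|\le t+N\sh f\},\quad t>0.
\end{equation}
To obtain it, we cover $\{|f|>t\}$ by disjoint cubes in which its density lies between a constant $\alpha$ and $1/2$. By Chebyshev's inequality, the layer on the right-hand side of \eqref{eq1.2} has density at least $\alpha/2$ in each of them, and so it carries a fixed share of their weight. A point $x$ stays in the layer only while $t$ runs over an interval of length at most $N\sh f(x)$. Hence integration in $t$ gives the unmixed estimate.

Several proofs of the Fefferman-Stein theorem \cite{FS} and of its weighted forms are known. The good-$\lambda$ method (see \cite{FS}, and \cite{Ma} for spaces of homogeneous type) and the rearrangement method \cite{BS,BK} show that an exceptional set has \emph{small} weight, which calls for the $A_\infty$ property of $A_p$ weights. The level set estimates in \cite{DK,DKr} use this property as well, through a reverse H\"older inequality, and then need the maximal function theorem with $A_p$ weights. Median and sparse decompositions \cite{Fu,Le10a,KV} construct infinitely many generations of stopping cubes, after which the sum over them has to be estimated. A particularly brief argument of Lerner \cite{Le10b,Le24} combines a pointwise bound for a local maximal function of the maximal function, a lower bound for the local maximal operator, and the boundedness of the maximal operator. His recent proof for concave Banach function spaces over $\bR^d$ \cite{Le26} uses a corona decomposition.

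In contrast, \eqref{eq1.2} only asks that a set of fixed density have \emph{substantial} weight, and this is H\"older's inequality applied to the definition of $A_p$. For Theorem \ref{thmA} we need no maximal operator, no iteration, and no small parameter. The argument is the same for all Muckenhoupt classes. It also gives a constant that is linear in $p$ and in the characteristic of $w$, and a smallness condition on the support that depends on neither.

For mixed norms, Dong and Kim prove a refined extrapolation theorem by means of duality and two iterations of the maximal operator in weighted spaces. We use a single iteration, no duality, and only the ordinary Hardy-Littlewood theorem for a doubling measure.

We have not found \eqref{eq1.2} in the literature, but the tools around it are known. Decomposing a level set instead of the function is standard in the theory of local sharp functions \cite{St,JT}. Charging each cube to the boundary of the level set and then integrating over the levels is a classical way to prove Sobolev and Poincar\'e inequalities; see, for instance, \cite{MPW}. Our layer takes the place of that boundary. Lemma \ref{lemPower} is the classical $A_\infty$ estimate \cite{CF}. The proof of Theorem \ref{thmB} follows \cite{Kr,DK}, except that the cubes are selected from a level set, which removes the maximal function. The iteration in Section \ref{sec4} is Rubio de Francia's \cite{RdF}, and the argument there is a form of $A_\infty$ extrapolation \cite{CMP} close in spirit to \cite{CST,Du}.

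We state the results in Section \ref{sec2}. The unmixed estimates are proved in Section \ref{sec3} and the mixed-norm estimates in Section \ref{sec4}.

\section{Weighted Fefferman-Stein theorems}
\label{sec2}

Let $\rho$ be a quasi-metric on a set $\cX$, with $\rho(x,y)\le K_1(\rho(x,z)+\rho(z,y))$, whose balls $B_R(x)=\{y:\rho(x,y)<R\}$ are open. Let $\mu$ be a complete Borel measure such that
\begin{equation}
\label{eqDouble}
0<\mu(B_{2R}(x))\le K_2\,\mu(B_R(x))<\infty,\quad x\in\cX,\ R>0,
\end{equation}
and for which the Lebesgue differentiation theorem holds. As in \cite{DK}, this is what we mean by a space of homogeneous type. We write $(f)_E=\fint_E f\,d\mu$ for an average and set $\supp f=\{f\ne0\}$.

Two published results are used without proof. The first \cite[Theorem 11]{Ch} provides the cubes in terms of which $\sh f$ is defined. The second \cite[Chapter III]{CW} is needed only for mixed norms.

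\begin{theorem}
\label{thmChrist}
There are constants $\delta\in(0,1)$, $\varepsilon_0>0$, and $N_0$, depending only on $K_1$ and $K_2$, and families $\bC_n$, $n\in\bZ$, of disjoint open sets with the following properties. Each $\bC_n$ covers $\cX$ up to a null set. Each $Q\in\bC_n$ lies in a member of $\bC_{n-1}$, has diameter at most $N_0\delta^n$, and contains a ball of radius $\varepsilon_0\delta^n$.
\end{theorem}

\begin{theorem}
\label{thmHL}
Let $s\in(1,\infty)$ and let $\nu$ be a Borel measure on $\cX$ satisfying \eqref{eqDouble} with some constant in place of $K_2$. Then the maximal operator over balls,
$$
\cM_\nu h(x)=\sup_{B\ni x}\fint_B|h|\,d\nu,
$$
is bounded on $L_s(\nu)$, with a bound depending only on $s$, $K_1$, and that constant.
\end{theorem}

We call the members of the families $\bC_n$ cubes. There are countably many of them, and any two are nested or disjoint. Apart from a null set, which we ignore, each $x$ lies in exactly one cube $Q_n(x)\in\bC_n$ for every $n$. Set $B^n(x)=B_{2N_0\delta^{n-1}}(x)$. If $B_{\varepsilon_0\delta^n}(z)\subset Q_n(x)$, then $B^n(x)\subset B_{3K_1N_0\delta^{n-1}}(z)$. Thus \eqref{eqDouble} gives $N_1=N_1(K_1,K_2)\ge2$ such that
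\begin{equation}
\label{eqBall}
Q_n(x)\subset Q_{n-1}(x)\subset B^n(x),\quad \mu(B^n(x))\le N_1\,\mu(Q_n(x)).
\end{equation}
We fix $\alpha=1/(2N_1)$ and say that $f$ has \emph{small support} if
$$
\mu(\supp f)\le\alpha^2\mu(\cX).
$$
When $\mu(\cX)=\infty$, every function has small support. The sharp function is
$$
\sh f(x)=\sup_{Q\ni x}\fint_Q|f-(f)_Q|\,d\mu,
$$
where $Q$ runs over cubes, and the average is $\infty$ if $f$ is not integrable on $Q$.

For $r\in(1,\infty)$, a function $w$ with $0<w<\infty$ a.e.\ belongs to $A_r=A_r(\mu)$ if
$$
[w]_{A_r}:=\sup_B\Big(\fint_Bw\,d\mu\Big)\Big(\fint_Bw^{-1/(r-1)}\,d\mu\Big)^{r-1}<\infty,
$$
where $B$ runs over balls. This quantity is nonincreasing in $r$. With $d\omega=w\,d\mu$, the bound $[w]_{A_r}\le K_0$ is equivalent to
\begin{equation}
\label{eqAr}
\Big(\fint_Bh\,d\mu\Big)^r\le K_0\fint_Bh^r\,d\omega\quad\text{for all balls $B$ and all $h\ge0$}.
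\end{equation}
One direction is H\"older's inequality. For the other, take $h=\min\{w^{-1/(r-1)},k\}$ and let $k\to\infty$.

The following is the main theorem.

\begin{theorem}
\label{thmA}
Let $p,r\in(1,\infty)$, $[w]_{A_r}\le K_0$, and $f\in L_p(\omega)$.
\begin{enumerate}
\item[(i)] If $f$ has small support, in particular if $\mu(\cX)=\infty$, then
$$
\|f\|_{L_p(\omega)}\le N\|\sh f\|_{L_p(\omega)}.
$$
\item[(ii)] If $\mu(\cX)<\infty$, then
$$
\|f\|_{L_p(\omega)}\le N\|\sh f\|_{L_p(\omega)}+N\mu(\cX)^{-1}\omega(\supp f)^{1/p}\|f\|_{L_1(\mu)}.
$$
If also $\mu(\supp f)\le\varepsilon\mu(\cX)$, the last term can be replaced by $N\varepsilon\|f\|_{L_p(\omega)}$.
\end{enumerate}
Here $N=N(K_1,K_2,p,r,K_0)$. In {\rm(i)} one can take $N=8p\,\alpha^{-2r-1}K_0$.
\end{theorem}

Next is its variant with majorants.

\begin{theorem}
\label{thmB}
Let $p,r\in(1,\infty)$ and $[w]_{A_r}\le K_0$. Let $f$, $g$, $v$ be measurable, $g\ge0$, and $|f|\le v\in L_p(\omega)$. Assume that on every cube $Q$ there is a measurable function $f^Q$ with
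\begin{equation}
\label{eqHyp}
|f|\le f^Q\le v\quad\text{and}\quad\fint_Q|f^Q-(f^Q)_Q|\,d\mu\le g\quad\text{on }Q.
\end{equation}
\begin{enumerate}
\item[(i)] If $v$ has small support, in particular if $\mu(\cX)=\infty$, then
$$
\|f\|^p_{L_p(\omega)}\le N\|g\|_{L_p(\omega)}^\beta\|v\|_{L_p(\omega)}^{p-\beta}.
$$
\item[(ii)] If $\mu(\cX)<\infty$, then
$$
\|f\|^p_{L_p(\omega)}\le N\|g\|_{L_p(\omega)}^\beta\|v\|_{L_p(\omega)}^{p-\beta}+N\mu(\cX)^{-p}\omega(\supp v)\|v\|^p_{L_1(\mu)}.
$$
If also $\mu(\supp v)\le\varepsilon\mu(\cX)$, the last term can be replaced by $N\varepsilon^p\|v\|^p_{L_p(\omega)}$.
\end{enumerate}
Here $\beta=\beta(K_1,K_2,r,K_0)\in(0,1)$ and $N=N(K_1,K_2,p,r,K_0)$.
\end{theorem}

We turn to mixed norms. Let $(\cX',\rho_1,\mu_1)$ and $(\cX'',\rho_2,\mu_2)$ be spaces of homogeneous type. Equip a set $\cX\subset\cX'\times\cX''$ with the quasi-metric $\rho_1+\rho_2$ and the completed product measure $\mu$. Following \cite{DK}, we assume that
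\begin{enumerate}
\item[(a)] $\cX$ is of homogeneous type, and $K_1$, $K_2$ serve for all three spaces;
\item[(b)] if $r\in(1,\infty)$ and $[w_i]_{A_r(\mu_i)}\le\Lambda$ for $i=1,2$, then $w_1(x')w_2(x'')$ is an $A_r$ weight on $\cX$, with characteristic at most some $\Phi(r,\Lambda)<\infty$.
\end{enumerate}
The bound $\Phi$ is implicit in \cite{DK}, where it enters when the unmixed theorem is applied to a product weight. See Remark \ref{remB} for the case when no bound is assumed. If $\cX$ fills at least a fraction $c$ of every ball of $\cX'\times\cX''$ centered in $\cX$, then comparison with products of balls gives $\Phi(r,\Lambda)=(K_2^2/c)^r\Lambda^2$.

For $w=w_1(x')w_2(x'')$ and $d\omega_i=w_i\,d\mu_i$, we set
$$
\|f\|_{L_{p,q}(w\,d\mu)}=\Big(\int_{\cX''}\Big(\int_{\cX'}|f|^pI_{\cX}\,d\omega_1\Big)^{q/p}d\omega_2\Big)^{1/q}.
$$
Since the classes $A_r$ increase with $r$, nothing is lost by placing $w_1$ and $w_2$ in classes with the same index.

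\begin{corollary}
\label{corA}
Let $p,q,r\in(1,\infty)$, $[w_i]_{A_r(\mu_i)}\le K_0$ for $i=1,2$, and let $f\in L_{p,q}(w\,d\mu)$ have small support. Then \eqref{eq1.1} holds with $N=N(K_1,K_2,\Phi,p,q,r,K_0)$.
\end{corollary}

\begin{corollary}
\label{corB}
Under the assumptions of Corollary \ref{corA}, let \eqref{eqHyp} hold on every cube with $v=K_3|f|$ and a measurable $g\ge0$. Then
$$
\|f\|_{L_{p,q}(w\,d\mu)}\le N\|g\|_{L_{p,q}(w\,d\mu)},
$$
where $N=N(K_1,K_2,K_3,\Phi,p,q,r,K_0)$.
\end{corollary}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}
\label{sec3}

Denote the density of a measurable set $E$ in a cube $Q$ by $\theta_Q(E)=\mu(E\cap Q)/\mu(Q)$. Set $K=\alpha^{-2r}K_0$ and $\tau=1-1/K\in(\alpha,1)$. Taking $h=I_{E\cap Q}$ in \eqref{eqAr}, with the ball from \eqref{eqBall}, we get
\begin{equation}
\label{eqBig}
\omega(Q)\le K\omega(E\cap Q)\quad\text{if}\quad\theta_Q(E)\ge\alpha/2.
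\end{equation}
This is the only property of $w$ used in this section. Applied to the complement of $E$, it gives
\begin{equation}
\label{eqHalf}
\omega(E\cap Q)\le\tau\omega(Q)\quad\text{if}\quad\theta_Q(E)\le1/2.
\end{equation}

We begin with the Calder\'on-Zygmund decomposition of a set.

\begin{lemma}
\label{lemCZ}
Let $\lambda\in(0,1)$. Suppose that for each $x\in E$ we have $\theta_{Q_n(x)}(E)\le\lambda$ for all sufficiently negative $n$. Then $E$ is covered, up to a null set, by disjoint cubes $Q$ with $\lambda<\theta_Q(E)\le N_1\lambda$.
\end{lemma}

\begin{proof}
By \eqref{eqBall} and the Lebesgue differentiation theorem, $\theta_{Q_n(x)}(E)\to1$ as $n\to\infty$ for almost every $x\in E$. For such $x$, select $Q_n(x)$ with the least $n$ for which $\theta_{Q_n(x)}(E)>\lambda$. No selected cube strictly contains another, so distinct ones are disjoint. By \eqref{eqBall}, $\theta_{Q_n(x)}(E)\le N_1\theta_{Q_{n-1}(x)}(E)\le N_1\lambda$.
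\end{proof}

\begin{lemma}
\label{lemCover}
Let $0\le v\in L_p(\omega)$ have small support, and let $t>0$. Then $V=\{v>t\}$ is covered, up to a null set, by disjoint cubes $Q$ with $\alpha<\theta_Q(V)\le1/2$.
\end{lemma}

\begin{proof}
We check the assumption of Lemma \ref{lemCZ} with $\lambda=\alpha$. As $n\to-\infty$, the balls $B^n(x)$ exhaust $\cX$, so $\lim\mu(Q_n(x))\ge\mu(\cX)/N_1$. If $\mu(\cX)<\infty$, it follows that $\limsup\theta_{Q_n(x)}(V)\le N_1\alpha^2<\alpha$.

If $\mu(\cX)=\infty$, each $Q_n(x)$ lies in a cube of at least twice its measure, so $\omega(Q_n(x))\to\infty$ by \eqref{eqHalf}. But by \eqref{eqBig}, any cube with $\theta_Q(V)>\alpha$ satisfies $\omega(Q)\le K\omega(V)<\infty$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}
\label{lemLayer}
Let $f\in L_p(\omega)$ have small support. For $t>0$, set
$$
S_t=\{t<|f|\le t+8\alpha^{-1}\sh f\}.
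$$
Then $\omega\{|f|>t\}\le K\omega(S_t)$.
\end{lemma}

\begin{proof}
Let $Q$ be one of the cubes given by Lemma \ref{lemCover} for $v=|f|$. The points $y$ with $|f(y)|\le t$ fill at least half of $Q$, and for them $(|f(x)|-t)_+\le|f(x)-f(y)|$. Hence
\begin{equation}
\label{eqExcess}
a:=\fint_Q(|f|-t)_+\,d\mu\le2\fint_Q\fint_Q|f(x)-f(y)|\,\mu(dx)\,\mu(dy)\le4\sh f\quad\text{on }Q.
\end{equation}
By Chebyshev's inequality, $\{|f|>t+2a/\alpha\}$ has density at most $\alpha/2$ in $Q$ (trivially so if $a=0$ or $a=\infty$). Since $\{|f|>t\}$ has density greater than $\alpha$, we obtain $\theta_Q(S_t)\ge\alpha/2$. Thus $\omega(Q)\le K\omega(S_t\cap Q)$ by \eqref{eqBig}, and it remains to sum over $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
(i) For fixed $x$, the numbers $t$ with $x\in S_t$ form a subinterval of $(0,|f(x)|)$ of length at most $8\alpha^{-1}\sh f(x)$. By Lemma \ref{lemLayer} and Fubini's theorem,
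\begin{equation}
\label{eqMainA}
\int_\cX|f|^p\,d\omega\le K\int_0^\infty pt^{p-1}\omega(S_t)\,dt\le\frac{8pK}{\alpha}\int_\cX\sh f\,|f|^{p-1}\,d\omega.
\end{equation}
Since $\|f\|_{L_p(\omega)}<\infty$, H\"older's inequality gives (i).

(ii) Set $t_0=\alpha^{-2}\mu(\cX)^{-1}\|f\|_{L_1(\mu)}$, which we may assume to be finite when proving the first claim. By Chebyshev's inequality, $h=(|f|-t_0)_+$ has small support. Also $\sh h\le2\sh f$, because $|h(x)-h(y)|\le|f(x)-f(y)|$. The first claim follows from (i) applied to $h$ and from $|f|\le h+t_0I_{\supp f}$. The second follows from (i) if $\varepsilon\le\alpha^2$, and is trivial with $N=\alpha^{-2}$ otherwise.
\end{proof}

For Theorem \ref{thmB} we iterate \eqref{eqHalf}. Define $\beta\in(0,1)$ by $\alpha^\beta=\tau$.

\begin{lemma}
\label{lemPower}
For any cube $Q$ and measurable $E\subset Q$, we have $\omega(E)\le\tau^{-1}\theta_Q(E)^\beta\omega(Q)$.
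\end{lemma}

\begin{proof}
It suffices to show that $\theta_Q(E)\le\alpha^k$ implies $\omega(E)\le\tau^k\omega(Q)$ for $k=0,1,\ldots$. This is clear for $k=0$. Assume it for $k$, and let $\theta_Q(E)\le\alpha^{k+1}$. The same bound holds in every cube containing $Q$. Thus Lemma \ref{lemCZ} with $\lambda=2\alpha^{k+1}$ covers almost all of $E$ by disjoint cubes $P_j\subset Q$ with $2\alpha^{k+1}<\theta_{P_j}(E)\le\alpha^k$. The lower bound gives $\sum_j\mu(P_j)\le\mu(Q)/2$. By the induction hypothesis and \eqref{eqHalf},
\[
\omega(E)\le\tau^k\sum_j\omega(P_j)\le\tau^{k+1}\omega(Q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(i) Let $Q$ be one of the cubes given by Lemma \ref{lemCover} for $V=\{v>t\}$. For $x\in Q$ and $y\in Q\setminus V$, we have $(|f(x)|-t)_+\le|f^Q(x)-f^Q(y)|$. As in \eqref{eqExcess}, the average $a$ of $(|f|-t)_+$ over $Q$ therefore satisfies $a\le4g$ on $Q$. By Chebyshev's inequality, Lemma \ref{lemPower}, and \eqref{eqBig},
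$$
\omega(Q\cap\{|f|>2t\})\le\tau^{-1}(a/t)^\beta K\omega(Q\cap V)\le Nt^{-\beta}\int_{Q\cap V}g^\beta\,d\omega.
$$
We sum over $Q$, multiply by $t^{p-1}$, and integrate in $t$ to get
\begin{equation}
\label{eqMainB}
\int_\cX|f|^p\,d\omega\le N\int_\cX g^\beta v^{p-\beta}\,d\omega.
\end{equation}
H\"older's inequality gives (i).

(ii) Set $t_0=\alpha^{-2}\mu(\cX)^{-1}\|v\|_{L_1(\mu)}$. If $t_0<\infty$, the functions $(|f|-t_0)_+$, $(f^Q-t_0)_+$, $(v-t_0)_+$, and $2g$ satisfy the assumptions of (i). We conclude as in the proof of Theorem \ref{thmA} (ii), using $|f|\le v$.
\end{proof}

\section{Proof of Corollaries \ref{corA} and \ref{corB}}
\label{sec4}

We reduce the mixed norm to an unmixed one by changing the weight on $\cX''$. Set
$$
s=1+p/q,\quad\gamma=1-p^2/q^2<1,\quad m=2+|\gamma|.
$$

\begin{lemma}
\label{lemWeight}
Let $[w_2]_{A_r(\mu_2)}\le K_0$, $F\ge0$, and $0<\|F\|_{L_q(\omega_2)}\le1$. Then there is a positive function $U\ge F$ on $\cX''$ such that
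$$
\int_{\cX''}U^q\,d\omega_2\le2^s,\quad[U^{q-p}w_2]_{A_{rm}(\mu_2)}\le N(K_1,K_2,p,q,r,K_0).
$$
\end{lemma}

\begin{proof}
By \eqref{eqAr}, $\omega_2$ is doubling with constant $K_0K_2^r$. Let $A\ge1$ be a bound for $\cM=\cM_{\omega_2}$ on $L_s(\omega_2)$, as given by Theorem \ref{thmHL}. Define
$$
u=\sum_{k=0}^\infty(2A)^{-k}\cM^k(F^{q/s}),\quad U=u^{s/q}.
$$
Then $u>0$, $U\ge F$, $\int U^q\,d\omega_2=\int u^s\,d\omega_2\le2^s$, and $U^{q-p}=u^\gamma$.

Let $B$ be a ball and $\bar u=\fint_Bu\,d\omega_2$. Since $\cM u\le2Au$, we have $u\ge\bar u/(2A)$ on $B$. Using this when $\sigma<0$ and Jensen's inequality when $0\le\sigma\le1$, we get
$$
\fint_Bu^\sigma\,d\omega_2\le(2A)^{|\sigma|}\bar u^\sigma\quad\text{for all }\sigma\le1.
$$
The choices $\sigma=\gamma$ and $\sigma=-\gamma/(m-1)$ give $[u^\gamma]_{A_m(\omega_2)}\le(2A)^{2|\gamma|}$. Now let $d\tilde\omega_2=u^\gamma\,d\omega_2$. For any $h\ge0$, two applications of \eqref{eqAr} yield
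$$
\Big(\fint_Bh\,d\mu_2\Big)^{rm}\le K_0^m\Big(\fint_Bh^r\,d\omega_2\Big)^m\le K_0^m(2A)^{2|\gamma|}\fint_Bh^{rm}\,d\tilde\omega_2.
$$
This is the required $A_{rm}$ bound.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{corA} and \ref{corB}]
In the case of Corollary \ref{corA}, put $g=\sh f$. Let $F(x'')$ and $G(x'')$ be the $L_p(\omega_1)$-norms of $fI_\cX$ and $gI_\cX$ with respect to $x'$. By homogeneity we may assume that $\|F\|_{L_q(\omega_2)}=1$, and we have to bound $\|G\|_{L_q(\omega_2)}$ from below.

Take $U$ from Lemma \ref{lemWeight}. By (b), $\tilde w=w_1U^{q-p}w_2$ is an $A_{rm}$ weight on $\cX$, and its characteristic is bounded in terms of the parameters in the statement. Moreover,
$$
\int_\cX|f|^p\tilde w\,d\mu=\int_{\cX''}F^pU^{q-p}\,d\omega_2\le2^s<\infty.
$$
Hence we can apply, with the weight $\tilde w$, either \eqref{eqMainA} (in which case $\beta=1$ below) or \eqref{eqMainB} with $v=K_3|f|$. Using H\"older's inequality in $x'$, then $F\le U$, and then H\"older's inequality in $x''$, we obtain
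\begin{align*}
\int_{\cX''}F^pU^{q-p}\,d\omega_2&\le N\int_{\cX''}G^\beta F^{p-\beta}U^{q-p}\,d\omega_2\\
&\le N\int_{\cX''}G^\beta U^{q-\beta}\,d\omega_2\le N\|G\|_{L_q(\omega_2)}^\beta.
\end{align*}
For any $\eta>0$ we have $F^q\le\eta^qU^q+\eta^{-p}F^pU^{q-p}$, as is seen by considering separately $F\le\eta U$ and $\eta U<F\le U$. Therefore,
\begin{equation}
\label{eqMixed}
\|F\|_{L_q(\omega_2)}^q\le2^s\eta^q+N\eta^{-p}\|G\|_{L_q(\omega_2)}^\beta.
\end{equation}
The left-hand side equals $1$, so the choice $2^s\eta^q=1/2$ finishes the proof.
\end{proof}

\begin{remark}
\label{remB}
If (b) is assumed without a bound $\Phi$, both corollaries still hold with a constant independent of $f$ and $g$. Otherwise there are pairs $(f_k,g_k)$, $k\ge1$, satisfying the assumptions, with $\|F_k\|_{L_q(\omega_2)}=1$ and $\|G_k\|_{L_q(\omega_2)}\le2^{-k^2}$. Lemma \ref{lemWeight} applied to $\sum_k2^{-k}F_k$ gives one weight $\tilde w$ that serves all the pairs $(2^{-k}f_k,2^{-k}g_k)$. They therefore satisfy \eqref{eqMixed} with the same $N$ and $\beta$. Choosing $2^s\eta^q=2^{-kq-1}$, we get $2^{-kq}\le N2^{kp-\beta k^2}$, which is false for large $k$.
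\end{remark}

\end{document}
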